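\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Peel}{\textnormal{Peel}}
\newcommand{\Branch}{\textnormal{Branch}}
\newenvironment{algo}[1]
  {\par\medskip\hrule\smallskip\noindent\textbf{Algorithm #1.}\ }
  {\par\smallskip\hrule\medskip}

\title{$H$-colouring $P_t$-free graphs by backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a multigraph $H$ in which no two vertices have two common neighbours.
Groenland, Okrasa, Rz\k{a}\.{z}ewski, Scott, Seymour and Spirkl proved that if
an $n$-vertex graph has no induced $t$-vertex path, then the partition function
of its list $H$-colourings is computable in time $2^{O(\sqrt{tn\log n})}$. We
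give a short, self-contained proof. The algorithm only colours vertices and
splits graphs into components. It needs no path-decomposition, separator
theorem, dynamic programming or reduction rules, and it is analysed by a direct
count. It also runs in polynomial space.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, apart from the target multigraph $H$, which
may have loops and parallel edges. The vertices of $H$ are called
\emph{colours}, and $q$ is their number. We write $N_H(h)$ for the set of
neighbours of $h$, where a loop makes $h$ its own neighbour. Logarithms are to
base two.

A graph is \emph{$P_t$-free} if none of its induced subgraphs is a path on $t$
vertices. On $P_7$-free graphs, \textsc{3-colourability} can be decided in
polynomial time \cite{Bonomo}, whereas \textsc{4-colourability} is NP-complete
\cite{Huang}. For general $t$, Bacs\'o et al.\ \cite{Bacso} solved
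\textsc{maximum independent set} in time $2^{O(\sqrt{tn\log n})}$, and Groenland
et al.\ \cite{GORSSS} obtained this bound for a family of counting problems that
covers both independent sets and 3-colourings. The purpose of this paper is to
simplify the proof of the latter result.

For fixed $t$, much faster algorithms have since been found. Gartland and
Lokshtanov \cite{GL} solved \textsc{maximum independent set} in quasi-polynomial
time. Pilipczuk, Pilipczuk and Rz\k{a}\.{z}ewski \cite{PPR} gave a simpler
algorithm running in time $n^{O(\log^2 n)}$, adapted it to
\textsc{3-colourability}, and noted that it extends to weighted homomorphism
problems; see also \cite{ORlist}. Their argument combines a separator theorem
with a potential function on the set of all induced paths, and treats $t$ as a
constant. Here $t$ may grow with $n$.

We use the framework of \cite{GORSSS}. An \emph{instance} $(G,L)$ is a graph $G$
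with a list $L_v\subseteq V(H)$ for each vertex $v$. A \emph{list $H$-colouring}
of it is a map $f$ with $f(v)\in L_v$ for all $v\in V(G)$ and $f(u)f(v)\in E(H)$
for all $uv\in E(G)$. Given weights $w_{v,h}$ and one variable $x_h$ for each
colour, the \emph{partition function} is the polynomial
\[
p(G,L)=\sum_f m(f),\qquad\text{where}\quad m(f)=\prod_v w_{v,f(v)}\,x_{f(v)}.
\]
The sum is over the list $H$-colourings of $(G,L)$, and the product is over the
domain of $f$.

Until Section~\ref{sec:ext}, $H$ is fixed and implicit constants depend on $H$
alone. A polynomial of degree at most $n$ in the $x_h$ has at most $(n+1)^q$
coefficients, so two such polynomials can be added or multiplied in time
$n^{O(1)}$.\footnote{We count an arithmetic operation on coefficients as one
step. Every coefficient that we compute is a sum of at most $q^n$ products of at
most $n$ weights. For integer weights, counting bit operations therefore costs
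only a factor polynomial in the input size.} In Section~\ref{sec:peel} we deal
with graphs of small degree, with no assumption on $H$.

\begin{lemma}\label{lem:peel}
If $G$ is a $P_t$-free graph with $n$ vertices and maximum degree $\Delta$, then
$p(G,L)$ can be computed in time $q^{t\Delta}n^{O(1)}$.
\end{lemma}

In Section~\ref{sec:alg} we deduce the main theorem of \cite{GORSSS}.

\begin{theorem}[Groenland et al.\ \cite{GORSSS}]\label{thm:main}
Suppose that $|N_H(h)\cap N_H(h')|\le 1$ whenever $h\ne h'$. For every $t\ge4$
and every instance $(G,L)$ in which $G$ is $P_t$-free and has $n$ vertices,
$p(G,L)$ can be computed in time $2^{O(\sqrt{tn\log n})}$.
\end{theorem}

Taking $H=K_3$ counts 3-colourings. Taking $H$ to be an edge with a loop at one
end yields the independent set polynomial.

The proof in \cite{GORSSS} builds a special spanning tree, converts it into a
path-decomposition, and runs a dynamic program on the decomposition. This is one
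of six cases of a branching algorithm, whose recurrence is then solved by an
analytic estimate. A shorter route is to combine the branching that Okrasa and
Rz\k{a}\.{z}ewski \cite{ORstring} use for string graphs with the balanced
separators of \cite{Bacso}. That route still needs reduction rules, a separator
lemma, and recurrences for both the branching and the divide-and-conquer step.

We keep the plan of branching until all degrees are small
\cite{FP,Bacso,GORSSS}, and make two changes. First, we use the path argument of
Gy\'arf\'as \cite{Gyarfas} as the recursion itself. Nested calls trace out an
induced path, so there is no separator or decomposition to construct. Second, we
choose where to branch by looking at colours instead of degrees. One rule then
covers empty lists, singleton lists and large degrees, and the calls can be
counted directly by the fingerprint idea of Kleitman and Winston \cite{KW}. No
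result from these papers is assumed in our proofs.

\section{$P_t$-free graphs of small degree}\label{sec:peel}

Let $S\subseteq V(G)$, and let $g$ be a list $H$-colouring of $G[S]$. For
$u\notin S$, let $L^g_u$ consist of the colours in $L_u$ that are adjacent to
$g(v)$ for every neighbour $v$ of $u$ in $S$. The ways to extend $g$ to a list
$H$-colouring of $(G,L)$ are exactly the list $H$-colourings of $(G-S,L^g)$, and
different components are coloured independently. Hence
\begin{equation}\label{eq:expand}
p(G,L)=\sum_g m(g)\,p(G-S,L^g)=\sum_g m(g)\prod_C p(C,L^g),
\end{equation}
where $g$ runs over the list $H$-colourings of $G[S]$ and $C$ runs over the
components of $G-S$. Lists are always restricted to the graph at hand, an empty
sum is $0$, and an empty product is $1$.

\begin{algo}{Peel}
Input: an instance $(G,L)$ with $G$ connected, and a non-empty set
$S\subseteq V(G)$.
\begin{enumerate}
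\item For each component $C$ of $G-S$, pick a vertex $s_C\in S$ with a neighbour
in $C$.
\item Return
$\sum_g m(g)\prod_C \Peel\bigl(C,\,L^g,\,N_G(s_C)\cap V(C)\bigr)$,
with $g$ and $C$ as in \eqref{eq:expand}.
\end{enumerate}
\end{algo}

The vertex $s_C$ exists because $G$ is connected. By \eqref{eq:expand} and
induction on $|V(G)|$, the output is $p(G,L)$.

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Components can be treated separately and isolated vertices are trivial, so
assume that $G$ is connected and $\Delta\ge1$. Run Peel with $S$ a single
vertex. Then $|S|\le\Delta$ in every call.

Consider $k$ nested calls, with graphs $G_1,\dots,G_k$ and sets $S_1,\dots,S_k$.
These sets are pairwise disjoint, since each is deleted before the next call.
For $i<k$, let $s_i\in S_i$ be the vertex picked for $G_{i+1}$, so that
$S_{i+1}=N_G(s_i)\cap V(G_{i+1})$. Take any $s_k\in S_k$. If $i<j$, then $s_j$
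lies in $G_{i+1}$, and so
\[
s_is_j\in E(G)\iff s_j\in S_{i+1}\iff j=i+1.
\]
Thus $s_1,\dots,s_k$ is an induced path, and $k\le\min(t-1,n)$.

A call passes any given vertex on to at most $q^\Delta$ calls, at most one for
each $g$. So on each level of the recursion, each vertex occurs in at most
$q^{(t-2)\Delta}$ calls. Altogether there are at most $n^2q^{(t-2)\Delta}$ calls,
and each takes time $q^\Delta n^{O(1)}$ outside its own recursive calls.
\end{proof}

\section{Algorithm and time analysis}\label{sec:alg}

From now on, $H$ satisfies the hypothesis of Theorem~\ref{thm:main}. Fix an order
on the vertices of the input graph and a real number $d>0$. Neither changes
during the recursion.

In an instance $(G,L)$, call a colour $h\in L_v$ \emph{strong} at $v$ if
$L_u\not\subseteq N_H(h)$ for at least $d$ neighbours $u$ of $v$, and \emph{weak}
at $v$ otherwise. In other words, $h$ is strong if the choice $v\mapsto h$
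shortens at least $d$ other lists. The next lemma is a variant of
\cite[Lemma~6]{GORSSS}.

\begin{lemma}\label{lem:weak}
If every vertex has at least two weak colours, then every vertex has degree less
than $2d$.
\end{lemma}

\begin{proof}
Let $h\ne h'$ be weak at $v$. Each neighbour $u$ of $v$ has $|L_u|\ge2$, so
$L_u\not\subseteq N_H(h)$ or $L_u\not\subseteq N_H(h')$. Each of these
alternatives holds for fewer than $d$ neighbours.
\end{proof}

\begin{algo}{Branch}
Input: an instance $(G,L)$ with $G$ a $P_t$-free graph.
\begin{enumerate}
\item If some vertex has at most one weak colour, let $v$ be the first such
vertex and return $\sum_{h\in L_v}w_{v,h}\,x_h\,\Branch(G-v,L^{v\mapsto h})$.
\item Otherwise, return $p(G,L)$, computed by Lemma~\ref{lem:peel}.
\end{enumerate}
\end{algo}

Line~1 is \eqref{eq:expand} with $S=\{v\}$, and $G-v$ is again $P_t$-free. The
output is therefore $p(G,L)$.

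\begin{proposition}\label{prop:count}
On an instance with $n$ vertices, Branch is called at most $(n+1)(qn+1)^{qn/d}$
times.
\end{proposition}

\begin{proof}
Each call is reached from the initial one by a sequence of $k\le n$ choices
$v\mapsto h$, made at distinct vertices. Let $F$ be the set of those choices that
were strong when they were made. Each of them deletes at least $d$ of the at most
$qn$ list entries, so $|F|\le qn/d$. As there are only $qn$ possible choices
$v\mapsto h$, there are at most $(qn+1)^{qn/d}$ possible sets $F$.

It remains to see that $k$ and $F$ determine the call. Replay the algorithm for
$k$ steps. At each step the current instance determines $v$. If $F$ contains a
choice at $v$, follow it. If not, then $v$ was given a weak colour, and by the
rule in line~1 it has only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge2$. Run Branch with $d=\sqrt{(n\log n)/t}$. By Lemmas
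\ref{lem:peel} and~\ref{lem:weak}, each call takes time $q^{2td}n^{O(1)}$ outside
its recursive calls of Branch. By Proposition~\ref{prop:count}, the total time is
at most
\[
(qn+1)^{qn/d}\,q^{2td}\,n^{O(1)}
=2^{O\left((n\log n)/d+td+\log n\right)}
=2^{O(\sqrt{tn\log n})}.\qedhere
\]
\end{proof}

\section{Extensions}\label{sec:ext}

The algorithm needs only polynomial space. Indeed, the recursion has depth
$O(n)$, and each call stores its input, one partial colouring, a running sum and
a running product. One can view Peel as backtracking along an elimination tree of
height at most $t\Delta$, which is a standard way to save space (see for example
\cite{PW}). The existence of such a tree is shown in
\cite[Corollary~9]{GORSSS}.

The edge weights mentioned in \cite{GORSSS} also fit into \eqref{eq:expand}. The
weights of the edges inside $S$ are included in $m(g)$, and those of the edges
leaving $S$ are absorbed into the vertex weights of $G-S$. In particular,
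parallel edges of $H$ may be counted with multiplicity.

Since we only add and multiply, the weights and variables may take values in any
commutative semiring. For instance, the $(\min,+)$ semiring gives the least cost
of a list $H$-colouring. A slightly more careful count also allows $H$ to be part
of the input.

\begin{proposition}\label{prop:uniform}
Let $H$ and $(G,L)$ be as in Theorem~\ref{thm:main}, with $q\ge2$ and
$4\le t\le n$. Then $p(G,L)$ can be evaluated over any commutative semiring in
\[
(qn)^{O(1)}\,2^{10\sqrt{tn\log(q)\log(qn/t)}}
\]
steps, where a semiring operation is one step and the implicit constant is
absolute.
\end{proposition}

\begin{proof}
Along a sequence of choices made by Branch, a list is shortened at most three
times. This is because the first two shortenings intersect it with $N_H(h)$ and
$N_H(h')$ for distinct colours $h$ and $h'$, after which at most one entry is
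left. Hence $|F|\le 3n/d$ in the proof of Proposition~\ref{prop:count}.

Put $a=qn/t\ge2$ and $d=3\sqrt{(n\log a)/(t\log q)}$, so that $3\le d\le 3a$. For
$0<r\le N$, an $N$-element set has at most $(eN/r)^r$ subsets of size at most
$r$. The number of possible sets $F$ is therefore at most
\[
(eqd/3)^{3n/d}\le (ea^2)^{3n/d}\le a^{12n/d}=2^{4\sqrt{tn\log(q)\log(a)}}.
\]
Each $F$ accounts for at most $n+1$ calls of Branch. By Lemma~\ref{lem:weak} and
the proof of Lemma~\ref{lem:peel}, each call takes $q^{2td}(qn)^{O(1)}$ steps,
and $q^{2td}=2^{6\sqrt{tn\log(q)\log(a)}}$.
\end{proof}

For fixed $t$, this bound is $2^{o(n)}$ as long as $\log q=o(\sqrt n)$. For fixed
$H$, evaluating over the polynomial ring replaces $\log n$ by $\log(2n/t)$ in
Theorem~\ref{thm:main} when $t\le n$. The running time is thus subexponential
whenever $t=o(n)$.

\end{document}
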